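# Hyperbolic subschemes form a closed and connected set: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kummer and Shamovich proved that the hyperbolic locus in a real Hilbert scheme is connected, is closed among the equidimensional schemes that miss the centre of projection, and contains the smooth hyperbolic varieties in its interior. We give a short proof of all three statements. For connectedness, we view the staircase of a monomial ideal as a set of points in $\mathbb R^n$ and apply one explicit shear to it. We use neither Hartshorne's connectedness theorem nor Borel-fixed ideals. Closedness and openness come from a single application of Nakayama's lemma.

## 1. Introduction

Fix $0\le k<n$ and a polynomial $P$ of degree $k$. Let $H$ be the Hilbert scheme of subschemes of $\mathbb P^n=\mathbb P^n_{\mathbb R}$ with Hilbert polynomial $P$, and give $H(\mathbb R)$ the classical topology. Let $E$ be a real linear subspace of dimension $n-k-1$. Choose coordinates with $E=\{x_0=\dots=x_k=0\}$, so that the projection from $E$ is $\pi(x)=(x_0:\dots:x_k)$.

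A scheme $X\in H(\mathbb R)$ is *hyperbolic* if $X\cap E=\emptyset$ and every complex point of $X$ lying over a real point of $\mathbb P^k$ is real. Let $\mathcal H\subset H(\mathbb R)$ be the set of hyperbolic schemes.

**Theorem** (Kummer–Shamovich [KS, Theorems 4.7, 2.8, 3.5 and Corollary 3.6]).

**(a)** *$\mathcal H$ is path connected.*

**(b)** *If $X\in H(\mathbb R)$ has pure dimension $k$, misses $E$, and lies in the closure of $\mathcal H$, then $X\in\mathcal H$.*

**(c)** *The schemes $X\in\mathcal H$ for which $\pi|_X$ is unramified at all real points form an open subset of $H(\mathbb R)$. This subset contains every smooth $X\in\mathcal H$ of pure dimension $k$.*

Part (b) is what "closed" means in [KS]. It fails without the hypothesis of pure dimension [KS, Example 2.6]. The separate smoothing criterion of [KS, §5] is not treated here.

### Previous work

Nuij [N] treated hypersurfaces, and Shamovich and Vinnikov [SV] introduced hyperbolicity in higher codimension. The only proof of the general theorem that I know is the one in [KS].

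For (a), that proof follows Hartshorne's proof [H] that $H$ is connected and checks that each step preserves hyperbolicity. It imports from [H]:

- the invariants $n_*$, with their semicontinuity and finiteness properties;
- specialization to Borel-fixed ideals;
- the theorem on distractions;
- the procedure that tightens a fan;
- the connectedness of the family of tight fans.

There are later proofs of Hartshorne's theorem that one could try to use instead. Reeves [R] and Pardue [P] alternate distractions or polarizations with generic initial ideals. Mall [M], Peeva–Stillman [PS], Lella [L] and Kambe–Lella [KL] construct binomial deformations between Borel-fixed ideals. All of these proofs reduce to Borel-fixed ideals and then analyse their combinatorics.

For (b) and (c), [KS] gives two separate reductions to curves, using the semialgebraic curve selection lemma. The last assertion of (c) is quoted there from [KS2, Theorem 2.19].

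### What is new

The contribution is the proof. Its key step, which to my knowledge is new, is Lemma 3: if a staircase is not a lexicographic initial segment, one explicit shear raises the smallest leading monomial of its vanishing ideal. Maximizing this one monomial over a path component proves (a). The argument makes no generic choices, and it needs no Borel-fixed ideals and no growth theorem of Macaulay or Gotzmann. It also reproves Hartshorne's theorem in characteristic zero.

Closedness and openness are deduced from one lemma (Lemma 4), without semialgebraic geometry. No result of [KS], [KS2] or [H] is used.

Some ideas are borrowed. Replacing a monomial ideal by a configuration of linear spaces is Hartshorne's distraction, and alternating it with lexicographic degenerations is the strategy of Reeves and Pardue. The use of the reverse lexicographic order in Step 1 below is a familiar device of Bayer and Stillman (see [E, §15.7]).

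### Standard facts

Put $S=\mathbb R[x_0,\dots,x_n]$. Write $I_X$ for the saturated ideal of $X$, and $V(I)=\operatorname{Proj}S/I$. Besides basic commutative algebra and algebraic geometry, we use two facts.

**(F1)** *Construction of $H$* [G]. The scheme $H$ carries a universal family, and for some $d$ the map $X\mapsto (I_X)_d$ embeds $H$ in a Grassmannian of subspaces of $S_d$. In particular, only finitely many $X\in H(\mathbb R)$ have a monomial ideal.

**(F2)** *Gröbner degeneration* [E, 15.16, 15.17, 15.26]. Let $J$ be the initial ideal of a homogeneous ideal $I$ for some monomial order. Then $I$ and $J$ have the same Hilbert function. For suitable integers $\omega_i$, the scheme $V(J)$ is the flat limit of $\operatorname{diag}(t^{\omega_0},\dots,t^{\omega_n})\cdot V(I)$ as $t\to0$.

## 2. Connectedness

Let $\mathbb N=\{0,1,2,\dots\}$, and for $a\in\mathbb N^n$ write $x^a=x_1^{a_1}\cdots x_n^{a_n}$. We use two orders on $\mathbb N^n$.

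- $a\le b$ means that $a_i\le b_i$ for all $i$. A *staircase* is a subset of $\mathbb N^n$ that is closed downwards under $\le$.
- $a\prec b$ means that $a_i<b_i$ at the largest index $i$ where $a$ and $b$ differ. This lexicographic order is a well-order refining $\le$.

The *leading exponent* of a nonzero polynomial in $x_1,\dots,x_n$ is its $\prec$-largest exponent. On $S$, "lex" is the lexicographic order with $x_n>\dots>x_1>x_0$. So the lex leading monomial of a form $F$ is $x_0^mx^a$ for some $m$, where $a$ is the leading exponent of $F(1,x_1,\dots,x_n)$.

For $N\ge1$ and $u\in\mathbb N^n$, define ideals of $S$ by
$$Q_N=(x_{k+1}^N,\dots,x_n^N),\qquad L_u=(x^a: a\succeq u).$$
A monomial $x_0^mx^a$ lies in $L_u$ exactly when $a\succeq u$. The ideals $L_u$ are saturated and totally ordered by inclusion.

### Three lemmas

**Lemma 1.** *Let $X\in H(\mathbb R)$.*

1. *If, for each $j>k$, the ideal $I_X$ contains a product of linear forms $x_j-cx_0$ with $c\in\mathbb R$, then $X\in\mathcal H$. In particular, this holds if $I_X\supset Q_N$.*
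2. *If $X\in\mathcal H$, then $\operatorname{in}_{\rm lex}I_X$ contains some $Q_N$.*
3. *If $X\in\mathcal H$ and an initial ideal $J$ of $I_X$ contains some $Q_N$, then a path in $\mathcal H$ joins $X$ to $V(J)$.*

*Proof.* (1) At every complex point $z$ of $X$, the coordinates $z_{k+1},\dots,z_n$ are real multiples of $z_0$. So $z\notin E$, and $z$ is real if $z_0,\dots,z_k$ are.

(2) Since $X$ misses $E$, the ring $S/I_X$ is finite over $\mathbb R[x_0,\dots,x_k]$. So for $j>k$, the ideal $I_X$ contains a form in $x_0,\dots,x_k,x_j$ that is monic in $x_j$. Its lex leading monomial is a power of $x_j$.

(3) Real invertible diagonal matrices preserve $E$, and hence $\mathcal H$. So the path given by (F2) lies in $\mathcal H$ for $0<t\le1$. Its endpoint $V(J)$ lies in $\mathcal H$ by (1). ∎

The next lemma is Newton interpolation. For $a\in\mathbb N^n$ put
$$p_a=\prod_{i=1}^n\ \prod_{c=0}^{a_i-1}(x_i-c).$$
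This is $x^a$ plus a combination of proper divisors of $x^a$. Hence the $p_a$ form a basis of $\mathbb R[x_1,\dots,x_n]$, and $p_a$ has leading exponent $a$. For $b\in\mathbb N^n$, we have $p_a(b)\ne0$ if and only if $a\le b$.

**Lemma 2.** *A polynomial $f=\sum c_ap_a$ vanishes on a staircase $\Delta\subset\mathbb N^n\subset\mathbb R^n$ if and only if $c_a=0$ for all $a\in\Delta$.*

*Proof.* If $a\notin\Delta$, then $p_a$ vanishes on $\Delta$. If $a\in\Delta$ is $\le$-minimal with $c_a\neq0$, then $f(a)=c_ap_a(a)\ne0$. ∎

**Lemma 3 (the shear).** *Let $u\in\mathbb N^n$ and $B=\{a\in\mathbb N^n:a\prec u\}$, and suppose that $B\subsetneq\Delta\subset\mathbb N^n$. Then there is a path $(g_t)_{0\le t\le1}$ of affine automorphisms of $\mathbb R^n$, with $g_0=\mathrm{id}$, such that:*

1. *for each $j$, the $j$-th coordinate of $g_t(x)$ depends only on $t$ and $x_j,\dots,x_n$;*
2. *every nonzero polynomial vanishing on $g_1(\Delta)$ has leading exponent $\succ u$.*

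*Proof.* Pick $v\in\Delta\setminus B$, so that $v\succeq u$. We construct $g_t$ so that $g_1$ preserves the Zariski closure $\overline B$ and moves $v$ to a lattice point $w\ge u$.

If $v=u$, take $g_t=\mathrm{id}$ and $w=u$. Otherwise, let $i$ be the largest index with $v_i\ne u_i$, so that $v_i>u_i$. Put
$$w=(u_1,\dots,u_{i-1},v_i,\dots,v_n),\qquad g_t(x)=x+t\,\frac{x_i-u_i}{v_i-u_i}\,(w-v).$$
Then $g_1(v)=w\ge u$. The map $g_t$ changes only the first $i-1$ coordinates, so it has inverse $g_{-t}$ and satisfies (1).

The set $\overline B$ is the union of the affine spaces
$$\mathbb R^{h-1}\times\{(c,u_{h+1},\dots,u_n)\},\qquad 1\le h\le n,\quad c\in\{0,\dots,u_h-1\}.$$
If $h\ge i$, then $g_t$ maps this space onto itself, because it changes only the first $i-1$ coordinates. If $h<i$, then $g_t$ fixes the space pointwise, because $x_i=u_i$ on it. Thus $g_1(\overline B)=\overline B$.

Now suppose that $f=\sum_{a\preceq u}c_ap_a$ vanishes on $g_1(\Delta)$. Then $f$ vanishes on $g_1(B)$, and hence on its closure $\overline B$. Since $B$ is a staircase, Lemma 2 gives $f=c_up_u$. But $f(w)=0$ and $p_u(w)\ne0$, so $f=0$. This proves (2). ∎

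For example, take $\Delta=\{(0,0),(1,0),(0,1)\}$ and $u=(2,0)$. The shear fixes the first two points and moves the third to $(2,1)$. The smallest leading monomial of the vanishing ideal rises from $x_1^2$ to $x_1^3$.

### Proof of (a)

Let $C$ be a path component of $\mathcal H$. We show that $C$ contains $V(L_u)$ for some $u$. This suffices, because any two schemes of this form are nested, and nested schemes with the same Hilbert polynomial are equal.

By Lemma 1(2) and (3), $C$ contains a scheme with a monomial ideal. By (F1), it contains only finitely many. For each such scheme $X$ there is a $\prec$-largest $u$ with $I_X\subset L_u$, namely the smallest $a$ for which some $x_0^mx^a$ lies in $I_X$. Choose $X$ so that this $u$ is as large as possible. By Lemma 1(2),
$$Q_N\subset I_X\subset L_u\quad\text{for some }N.$$

**Step 1: remove $x_0$ from the generators.** The associated primes of the saturated monomial ideal $I_X$ are generated by proper subsets of the variables. So $x_0+\dots+x_n$ is a nonzerodivisor modulo $I_X$.

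The substitutions $x_0\mapsto x_0-t(x_1+\dots+x_n)$, for $0\le t\le1$, fix $Q_N$ and $L_u$. By Lemma 1(1), they move $X$ along a path in $C$. At $t=1$ we obtain a saturated ideal $I$ such that $Q_N\subset I\subset L_u$ and $x_0$ is a nonzerodivisor modulo $I$.

Let $J$ be the initial ideal of $I$ for the degree reverse lexicographic order in which $x_0$ is the smallest variable. Then
$$Q_N\subset J\subset L_u,$$
and $V(J)\in C$ by Lemma 1(3). If $x_0$ divides the leading monomial of a form $F\in I$ in this order, then $x_0$ divides $F$, and $F/x_0\in I$. Hence $J$ is generated by monomials in $x_1,\dots,x_n$.

**Step 2: pass to the staircase.** Let $\Delta=\{a\in\mathbb N^n:x^a\notin J\}$. The inclusions above give
$$B=\{a:a\prec u\}\ \subset\ \Delta\ \subset\ \mathbb N^k\times\{0,\dots,N-1\}^{n-k}.$$
View $\Delta$ as a set of points in the chart $x_0=1$, and let $Y\subset\mathbb P^n$ be its reduced Zariski closure.

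By Lemma 2, $(I_Y)_m$ has a basis consisting of the degree $m$ homogenizations of the $p_a$ with $a\notin\Delta$ and $a_1+\dots+a_n\le m$. Their lex leading monomials are distinct and are exactly the monomials of $J_m$. So $\operatorname{in}_{\rm lex}I_Y=J$, and in particular $Y\in H(\mathbb R)$.

For $j>k$, the coordinate $x_j$ takes finitely many values on $\Delta$, all of them real. Thus $Y\in\mathcal H$ by Lemma 1(1), and then $Y\in C$ by Lemma 1(3).

**Step 3: shear.** Suppose that $\Delta\ne B$. Take $g_t$ from Lemma 3 and extend it to an automorphism of $\mathbb P^n$. By Lemma 3(1), each coordinate $x_j$ with $j>k$ takes finitely many values on $g_t(\Delta)$, all of them real. By Lemma 1(1), the path $g_t(Y)$ therefore stays in $C$.

Put $J'=\operatorname{in}_{\rm lex}I_{g_1(Y)}$. Then $V(J')\in C$ by Lemma 1(2) and (3). By Lemma 3(2), $J'\subset L_{u'}$, where $u'=u+(1,0,\dots,0)$ is the $\prec$-successor of $u$. The saturation of $J'$ is again monomial and contained in $L_{u'}$. This contradicts the choice of $u$.

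Hence $\Delta=B$. This means that $J=L_u$, so $V(L_u)\in C$. ∎

**Remark.** Delete all mention of $E$, $Q_N$ and hyperbolicity from this proof. What remains shows that $H(\mathbb R)$ is path connected and, with complex coefficients, that $H(\mathbb C)$ is path connected. This is Hartshorne's theorem in characteristic zero.

## 3. Closedness and openness

Let $U\subset H$ be the open subscheme parametrizing the schemes that miss $E$, and let $W\subset U\times\mathbb P^n$ be the universal family. The map $\mathrm{id}\times\pi:W\to U\times\mathbb P^k$ is proper with finite fibres, hence finite.

For $b=(X,y)\in U(\mathbb R)\times\mathbb P^k(\mathbb R)$, let $A_b$ be the coordinate ring of the fibre over $b$. This is also the fibre of $\pi|_X$ over $y$. For $h\in A_b$, let $\chi(h)\in\mathbb R[T]$ be the characteristic polynomial of multiplication by $h$. Its roots are the values of $h$ at the complex points of the fibre. So the fibre consists of real points if and only if $\chi(h)$ has only real roots for every $h\in A_b$.

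**Lemma 4.** *Let $h\in A_b$ and $r=\dim A_b$. For real points $b'$ near $b$, there are elements $h_{b'}\in A_{b'}$ and monic polynomials $q_{b'}\in\mathbb R[T]$ of degree $r$ such that $q_{b'}$ is continuous in $b'$, $q_b=\chi(h)$, and $\chi(h_{b'})$ divides $q_{b'}$.*

*Proof.* Over an affine neighbourhood $\operatorname{Spec}R$ of $b$, the scheme $W$ is $\operatorname{Spec}A$ for a finite $R$-algebra $A$. By Nakayama's lemma, after shrinking the neighbourhood there is a surjection of modules $R^r\to A$. Lift $h$ to $\tilde h\in A$, and lift multiplication by $\tilde h$ to an $r\times r$ matrix $M$ over $R$.

Let $h_{b'}$ be the image of $\tilde h$ in $A_{b'}$, and put $q_{b'}=\det(T-M(b'))$. Multiplication by $h_{b'}$ is the operator induced by $M(b')$ on the quotient $A_{b'}$ of $\mathbb R^r$. So $\chi(h_{b'})$ divides $q_{b'}$. At $b'=b$ the degrees agree, so the two are equal. ∎

### Proof of (b)

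Let $X_m\to X$ with $X_m\in\mathcal H$.

*General fibres are real.* Let $\delta/k!$ be the leading coefficient of $P$. For every $X'\in U(\mathbb R)$, the coherent sheaf $\pi_*\mathcal O_{X'}$ on $\mathbb P^k$ has Hilbert polynomial $P$, and hence rank $\delta$. So $\dim A_{(X',y)}\ge\delta$ for all $y$, with equality on a nonempty Zariski open set of $y$.

Thus $\dim A_{(X,y)}=\delta$ for a dense set of $y\in\mathbb P^k(\mathbb R)$. Fix such a $y$, put $b=(X,y)$ and $b_m=(X_m,y)$, and apply Lemma 4 to any $h\in A_b$. For large $m$, the polynomial $\chi(h_{b_m})$ has degree at least $\delta$ and divides $q_{b_m}$, which has degree $\delta$. So they are equal, and $q_{b_m}$ has only real roots. By continuity of roots, so does the limit $q_b=\chi(h)$. Hence the fibre of $X$ over $y$ consists of real points.

*All fibres are real.* Fix $j>k$. The map $(x_0:\dots:x_k:x_j):X\to\mathbb P^{k+1}$ is finite, and $X$ has pure dimension $k$. So its image is a hypersurface, defined over $\mathbb R$ and missing $(0:\dots:0:1)$. This hypersurface has a real equation $F(x_0,\dots,x_k,T)$ that is monic in $T$.

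For $y\in\mathbb R^{k+1}\setminus\{0\}$, the roots of $F(y,T)$ are exactly the coordinates $z_j$ of the complex points $(y:z_{k+1}:\dots:z_n)$ of $X$. We have shown that these roots are real for a dense set of $y$. By continuity of roots, they are real for all $y$. Since this holds for every $j>k$, the scheme $X$ is hyperbolic. ∎

### Proof of (c)

*Openness.* Call $b$ *split* if $A_b$ is a product of copies of $\mathbb R$. A scheme $X\in U(\mathbb R)$ is hyperbolic with $\pi|_X$ unramified at real points exactly when $(X,y)$ is split for all $y\in\mathbb P^k(\mathbb R)$. Since $\mathbb P^k(\mathbb R)$ is compact, it suffices to show that being split is an open condition on $b$.

Suppose that $A_b\cong\mathbb R^r$, and apply Lemma 4 to an element $h$ with $r$ distinct coordinates. All roots of $q_b$ are real and simple. For $b'$ near $b$, the same is then true of $q_{b'}$ and of its divisor $\chi(h_{b'})$. So $\chi(h_{b'})$ is the minimal polynomial of $h_{b'}$. Comparing dimensions gives $A_{b'}=\mathbb R[h_{b'}]\cong\mathbb R[T]/(\chi(h_{b'}))$, so $b'$ is split.

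*Smooth schemes.* As in [KS2], the idea is to restrict to a curve. Let $X\in\mathcal H$ be smooth of pure dimension $k$, and suppose that $\pi|_X$ is ramified at a real point $p$. Then its differential at $p$ is not surjective. Choose real affine coordinates $z_1,\dots,z_n$ centred at $p$ such that $\pi(z)=(z_1,\dots,z_k)$ and $dz_1$ vanishes on $T_pX$. Since $X$ is smooth, $z_1=O(\|z\|^2)$ on $X(\mathbb C)$ near $p$.

The set $X(\mathbb C)\cap\{z_2=\dots=z_k=0\}$ has dimension at least $1$ at $p$. So it contains a nonconstant holomorphic arc $\gamma$ with $\gamma(0)=p$. The function $z_1\circ\gamma$ is not identically zero, since $\pi|_X$ has finite fibres. After reparametrizing, we have
$$\pi(\gamma(s))=(s^m,0,\dots,0),\qquad \gamma(s)=c\,s^e+O(s^{e+1}),$$
with $0\ne c\in\mathbb C^n$ and $e\ge1$. The estimate on $z_1$ gives $m\ge2e$.

Let $\zeta$ be a primitive $2m$-th root of unity. For small $s>0$, both $\gamma(s)$ and $\gamma(\zeta s)$ lie over real points, so both are real. Dividing by $s^e$ and letting $s\to0$ shows that $c$ and $\zeta^ec$ are real. Thus $\zeta^e$ is real, which is impossible because $0<e<m$. ∎

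## References

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Graduate Texts in Mathematics 150, Springer, 1995.

[G] A. Grothendieck, Techniques de construction et théorèmes d'existence en géométrie algébrique IV: les schémas de Hilbert, Séminaire Bourbaki, exposé 221 (1960/61).

[H] R. Hartshorne, Connectedness of the Hilbert scheme, *Publ. Math. IHÉS* 29 (1966), 5–48.

[KL] Y. Kambe and P. Lella, The Gröbner fan of the Hilbert scheme, arXiv:2002.08284.

[KS] M. Kummer and E. Shamovich, On deformations of hyperbolic varieties, *Mosc. Math. J.* 21 (2021), 593–612. Numbering follows arXiv:1608.03786.

[KS2] M. Kummer and E. Shamovich, Real fibered morphisms and Ulrich sheaves, *J. Algebraic Geom.* 29 (2020), 167–198.

[L] P. Lella, A network of rational curves on the Hilbert scheme, arXiv:1006.5020.

[M] D. Mall, Connectedness of Hilbert function strata and other connectedness results, *J. Pure Appl. Algebra* 150 (2000), 175–205.

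[N] W. Nuij, A note on hyperbolic polynomials, *Math. Scand.* 23 (1968), 69–72.

[P] K. Pardue, Deformation classes of graded modules and maximal Betti numbers, *Illinois J. Math.* 40 (1996), 564–585.

[PS] I. Peeva and M. Stillman, Connectedness of Hilbert schemes, *J. Algebraic Geom.* 14 (2005), 193–211.

[R] A. Reeves, The radius of the Hilbert scheme, *J. Algebraic Geom.* 4 (1995), 639–657.

[SV] E. Shamovich and V. Vinnikov, Livsic-type determinantal representations and hyperbolicity, *Adv. Math.* 329 (2018), 487–522.
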